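\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\pd}{\partial}

\begin{document}

\title{Bound States in Bent Soft Waveguides: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Exner and Vugalter on the discrete spectrum of a two-dimensional Schr\"odinger operator with a bent potential channel which is straight outside a compact set. All their cases follow from one trial function and one elementary area inequality. The argument also shows that if the transverse operator has a negative eigenvalue, the symmetry and convexity hypotheses can be dropped, with or without a potential bias.
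\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{s:intro}

Bending a planar quantum waveguide creates bound states. This has long been known for strips with hard walls, see \cite{GJ92} and the monograph \cite{EK15}, and for attractive $\delta$ interactions supported by curves \cite{EI01}. Between these two models lie the \emph{soft} waveguides, in which a regular potential of a fixed profile follows the curve. For them, a sufficient condition for binding was derived from the Birman--Schwinger principle in \cite{Ex20}, and a circular arc continued by two halflines was treated variationally in \cite{KKK21}.

The most general result we know of is due to Exner and Vugalter \cite{EV24} and concerns curves which are straight outside a compact set. If the transverse operator has a negative eigenvalue, they find a bound state when the profile is symmetric, and also when the curve bounds a convex region; in the latter case a constant bias on one side is allowed. They have analogous results for a zero-energy resonance. The hard part of their proof is the estimate of the trial function away from the channel, where parallel coordinates break down. They do it first for chains of circular arcs, keeping track of all the local extrema of the distance to the curve, and then apply an approximation theorem of Sabitov and Slovesnov. The convex and the resonant cases require further arguments.

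Our aim is to show that none of this is needed. As in \cite{KKK21, EV24}, we compose the transverse ground state with the signed distance from the curve, cut it off, and add a small local deformation, a device going back to \cite{GJ92}. Outside the channel, the energy density of the composed function does not increase with the distance. Hence it suffices to bound the \emph{areas} of the one-sided neighbourhoods of the curve, and the bound comes from cutting a polygon along a diagonal. All the cases are covered at once, and neither symmetry nor convexity plays a role.

Estimates of parallel sets are an old tool of spectral geometry \cite{PW61}. The closest use of them is by Exner and Lotoreichik \cite{EL21}, who optimised the ground state of a \emph{closed} soft waveguide by means of the classical bounds on the lengths of parallel curves, cf.~\cite{SN59, Ha64}. We need only an integrated form of one of those bounds, and we include its proof.

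The results are stated in Sec.~\ref{s:main}. We prove the area estimate in Sec.~\ref{s:geom} and deduce the theorems from it in Sec.~\ref{s:proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the problem and main results}
\label{s:main}

Let $\Gamma:\R\to\R^2$ be a curve parametrised by arc length, with the normal $\vec n=(-\Gamma_2',\Gamma_1')$ and the signed curvature $\kappa$ defined by $\Gamma''=\kappa\vec n$.\footnote{This is the sign used in the computations of \cite{EV24} and in Remark~2.3 there; the coordinate formula for $\kappa$ printed in that paper has the opposite one.} We assume the following:
\begin{itemize}
\item[(s1)] $\Gamma$ is $C^1$ and piecewise $C^2$, and $\kappa$ is compactly supported and not identically zero;
\item[(s2)] the directions $e_\pm:=\pm\Gamma'(\pm\infty)$ of the two halflines of $\Gamma$ are different;
\item[(s3)] for some $a>0$, the map $(s,t)\mapsto\Gamma(s)+t\vec n(s)$ is a bijection of $\R\times(-a,a)$ onto the strip $\Omega^a:=\{x:\dist(x,\Gamma)<a\}$, with positive Jacobian $1-\kappa(s)t$.
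\end{itemize}
These are the geometric hypotheses of \cite{EV24}, except that (s1) is weaker. Let $\Omega_+$ and $\Omega_-$ be the regions to the left and to the right of $\Gamma$. We denote the total curvature by
\[
K:=\int_\R\kappa(s)\,\D s;
\]
it is positive if $\Omega_+$ is convex. The coordinate $t$ extends to the whole plane as the signed distance, $t(x):=\pm\dist(x,\Gamma)$ for $x\in\overline{\Omega}_\pm$, which is a Lipschitz function with $|\nabla t|=1$ a.e.

The channel profile $v$ and the bias $V_0\ge0$ define the transverse operator
\[
h:=-\frac{\D^2}{\D t^2}+W(t),\qquad W:=v+V_0\mathbf{1}_{[a,\infty)},\qquad \mu:=\inf\sigma(h)\le0.
\]
Keeping the labels of \cite{EV24}, we consider the following conditions:
\begin{itemize}
\item[(p1)] $v\in L^2(\R)$ is real and supported in $[-a,a]$;
\item[(p2)] $v$ is even (this is listed for comparison only);
\item[(p3)] $\mu<0$ is an eigenvalue of $h$, with a real eigenfunction $\phi_0$;
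\item[(p4)] $h$ has a zero-energy resonance, that is, $\mu=0$ while $h_\varepsilon:=-(1-\varepsilon)\frac{\D^2}{\D t^2}+W$ has a negative eigenvalue for each $\varepsilon\in(0,1)$. Then $W\not\equiv0$, and $\phi_0$ denotes a nonzero bounded real solution of $h\phi_0=0$.\footnote{Its existence is standard. Minimisation over the two outer halflines reduces the form of $h_\varepsilon$ to $\int_{-a}^a((1-\varepsilon)f'^2+vf^2)\,\D t+\sqrt{(1-\varepsilon)V_0}\,f(a)^2$ on $H^1(-a,a)$. The lowest eigenvalue of this form is continuous in $\varepsilon$, hence zero at $\varepsilon=0$, and the eigenfunction extends to $\phi_0$ by \eqref{tails}.}
\end{itemize}
Under (p1) and either (p3) or (p4) we have $\phi_0\in H^2_\mathrm{loc}(\R)\subset C^1(\R)$, $\phi_0''=(W-\mu)\phi_0$, and
\begin{equation}\label{tails}
\phi_0(t)=\phi_0(\pm a)\,\ee^{-\xi_\pm(|t|-a)}\quad\text{for }\pm t\ge a,\qquad \xi_+:=\sqrt{V_0-\mu},\quad \xi_-:=\sqrt{-\mu}.
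\end{equation}

The Hamiltonian of the waveguide is the operator
\[
H:=-\Delta+V,\qquad V(x):=W(t(x)),
\]
in $L^2(\R^2)$. The potential is uniformly locally square integrable, hence infinitesimally $\Delta$-bounded \cite[Thm.~XIII.96]{RS78}, and $H$ is self-adjoint on $H^2(\R^2)$. We work with the shifted form
\[
q[\psi]:=\int_{\R^2}\big(|\nabla\psi|^2+(V-\mu)|\psi|^2\big)\,\D x,\qquad\psi\in H^1(\R^2).
\]

In place of $|x|$ we use a radial variable adapted to the two halflines,
\[
\rho(x):=\max\{x\cdot e_+,\;x\cdot e_-,\;|x_1|,\;|x_2|\},\qquad G_R:=\{x:\rho(x)\le R\}.
\]
Then $\frac12|x|\le\rho(x)\le|x|$, $|\nabla\rho|=1$ a.e., and $G_R=RG_1$ is a convex polygon. Fix disjoint and sufficiently narrow open sectors $S_\pm$ with the vertex at the origin and the axes $\R_+e_\pm$. Each half of $\Gamma$ stays within a bounded distance of its axis, and $e\cdot e_\pm<1$ for any unit vector $e\ne e_\pm$. Consequently, for all large $|x|$:
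\begin{itemize}
\item[(e1)] if $x\in S_\pm$, then $\rho(x)=x\cdot e_\pm$ and the point of $\Gamma$ nearest to $x$ is the foot of the perpendicular to the corresponding halfline, so that $(\rho,t)$ are Cartesian coordinates there;
\item[(e2)] if $x\notin S_+\cup S_-$, then $|t(x)|\ge c|x|$.
\end{itemize}
Here and below $c$ and $C$ are positive constants whose values may change.

The essential spectrum of $H$ is known \cite{Ex20, EV24}; we prove the part of that result which we use.

\begin{proposition}\label{p:ess}
Under (s1)--(s3) and (p1) we have $\inf\sigma_\mathrm{ess}(H)\ge\mu$.
\end{proposition}
\begin{proof}
By Persson's theorem \cite[Thm.~3.12]{CFKS}, valid for potentials with $\Delta$-bound less than one, $\inf\sigma_\mathrm{ess}(H)-\mu$ is the limit as $R\to\infty$ of the infimum of $q[\psi]$ over normalised $\psi\in C_0^\infty(\R^2\setminus G_R)$. Take smooth functions with $j_1^2+j_2^2=1$ on $\R$, where $j_1$ is compactly supported and equal to one on $[-1,1]$. For $T>a$ and $\psi_k:=j_k(t/T)\psi$, the IMS formula gives $q[\psi]\ge q[\psi_1]+q[\psi_2]-CT^{-2}$. We have $q[\psi_2]\ge0$ because $V\ge0\ge\mu$ on the support of $\psi_2$. For large $R$, by (e1) and (e2), $\psi_1$ is supported in two disjoint halfstrips in which $t$ is a Cartesian coordinate, so $h\ge\mu$ gives $q[\psi_1]\ge0$. Since $T$ is arbitrary, the claim follows.
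\end{proof}

The main results are as follows.

\begin{theorem}[threshold resonance case]\label{th:res}
Let (s1)--(s3), (p1) and (p4) hold. Then $H$ has a negative discrete eigenvalue in each of the following situations:\\[.2em]
(a) $V_0=0$ and $[\phi_0(a)^2-\phi_0(-a)^2]\,K\le0$;\\[.2em]
(b) $V_0>0$ and $K\ge0$, in particular, $V_0>0$ and $\Omega_+$ convex.
\end{theorem}

\begin{theorem}[eigenvalue case]\label{th:ev}
Let (s1)--(s3), (p1) and (p3) hold. Then, for any $V_0\ge0$, the operator $H$ has a discrete eigenvalue below $\mu$.
\end{theorem}

\begin{remark}
These statements contain Theorems~2.2 and~2.4 of \cite{EV24}. There, claim (b) of Theorem~\ref{th:res} is proved for a convex $\Omega_+$, and Theorem~\ref{th:ev} under the extra assumption that either $V_0=0$ and (p2) holds, or one of the regions $\Omega_\pm$ is convex.
\end{remark}

By \eqref{tails}, the limit $\phi_0(\pm\infty)$ is zero if $\xi_\pm>0$ and equals $\phi_0(\pm a)$ otherwise. In all the situations covered by the two theorems we thus have
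\begin{equation}\label{cond}
\EE:=\tfrac12K\big[\phi_0(+\infty)^2-\phi_0(-\infty)^2\big]\le0,
\end{equation}
and we shall not distinguish between them any more. By Proposition~\ref{p:ess} and the minimax principle, it is enough to show that $q$ takes a negative value whenever \eqref{cond} holds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems~\ref{th:res} and \ref{th:ev} -- the geometric part}
\label{s:geom}

\subsection{Parallel sets of a bounded region}

We write $|D|$ for the area of a set $D$ and put $D^r:=\{x:\dist(x,D)<r\}$. The next lemma is classical, cf.~\cite{SN59, Ha64}, and its proof is the additivity argument familiar from integral geometry.

\begin{lemma}\label{l:steiner}
Let $D$ be a compact region bounded by a simple closed curve of length $\ell$ which is piecewise $C^1$ and has no cusps. Then $|D^r\setminus D|\le\ell r+\pi r^2$ for all $r>0$.
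\end{lemma}
\begin{proof}
For polygons we use induction on the number of vertices. For a triangle we have equality. Any other simple polygon $D$ has an interior diagonal $I$, of length $b$ say, which cuts it into simple polygons $D_1$, $D_2$ with fewer vertices and with perimeters adding up to $\ell+2b$. Since $D^r=D_1^r\cup D_2^r$ and $I^r\subset D_1^r\cap D_2^r$, we get
\begin{align*}
|D^r|&\le|D_1^r|+|D_2^r|-|I^r|\\
&\le|D|+(\ell+2b)r+2\pi r^2-(2br+\pi r^2)=|D|+\ell r+\pi r^2.
\end{align*}
In general, inscribe in $\pd D$ polygons $P_k$ with mesh tending to zero and with the corners of $\pd D$ among their vertices. Their perimeters do not exceed $\ell$. They are simple for large $k$, because the arc-length parametrisation of $\pd D$ is bi-Lipschitz and its piecewise linear interpolants converge to it in the Lipschitz norm. Distances and winding numbers are stable under uniform convergence, so each point of $D^r\setminus D$ lies in $P_k^r\setminus P_k$ for all large $k$. Fatou's lemma gives the claim.
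\end{proof}

\subsection{Areas on the two sides of the curve}

Let $R$ be large. By (e1), $\gamma:=\Gamma\cap G_R$ is an arc of length $L=\OO(R)$ containing the curved part of $\Gamma$, and its endpoints are $p_\pm=Re_\pm+\OO(1)$. The discs of radius $\sqrt R$ centred at $p_\pm$ lie in $S_\pm$. Hence they are disjoint, and $\Gamma$ and $\pd G_R$ cross each of them along two perpendicular diameters. Put
\[
A_\pm(r):=\big|\{x\in G_R:\ 0<\pm t(x)<r\}\big|.
\]

\begin{lemma}\label{l:area}
For all large $R$ we have
\begin{equation}\label{area}
A_\pm(r)\le Lr\mp\tfrac12Kr^2,\qquad 0<r\le\sqrt R,
\end{equation}
with equality if $r\le a$.
\end{lemma}
\begin{proof}
By (e1), $G_R\cap\Omega^a$ is exactly the part of the strip built over $\gamma$. Integrating the Jacobian $1-\kappa(s)t$, we get the equality for $r\le a$.

The arc $\gamma$ cuts $G_R$ into the regions $D_\pm:=G_R\cap\overline{\Omega}_\pm$, bounded by $\gamma$ and by polygonal lines $\Sigma_\pm\subset\pd G_R$. Let $\ell_\pm$ be the length of $\Sigma_\pm$, and let $\alpha_\pm$ be the sum of the exterior angles of $G_R$ at the vertices lying on $\Sigma_\pm$, so that $\alpha_++\alpha_-=2\pi$. For $r\le\sqrt R$, the set $D_-^r\setminus D_-$ contains the following three disjoint sets.
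\begin{itemize}
\item[(i)] The set $\{x\in G_R:0<t(x)<r\}$, of area $A_+(r)$. Indeed, for $x\in G_R$ we have $(x-p_\pm)\cdot e_\pm\le0$, so the point of the halfline $p_\pm+[0,\infty)e_\pm$ nearest to $x$ is $p_\pm$. Thus $\dist(x,\gamma)=\dist(x,\Gamma)$.
\item[(ii)] The points of $G_R^r\setminus G_R$ whose nearest point in $G_R$ lies on $\Sigma_-$. As $G_R$ is a convex polygon, they form non-overlapping rectangles and circular sectors of total area $\ell_-r+\frac12\alpha_-r^2$.
\item[(iii)] The two quarter discs of radius $r$ centred at $p_\pm$ and lying in $\Omega_+\setminus G_R$, of total area $\frac12\pi r^2$. Their nearest points in $G_R$ lie on $\Sigma_+\setminus\{p_+,p_-\}$.
\end{itemize}
Lemma~\ref{l:steiner} applied to $D_-$ therefore gives
\[
A_+(r)+\ell_-r+\tfrac12\alpha_-r^2+\tfrac12\pi r^2\le(L+\ell_-)r+\pi r^2.
\]
The same reasoning applies to $D_+$, and with $\beta:=\alpha_--\pi=\pi-\alpha_+$ the two results read
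\[
A_\pm(r)\le Lr\mp\tfrac12\beta r^2.
\]
Comparing them with the equalities for $r\le a$, we find $\beta\le K$ and $\beta\ge K$, which proves \eqref{area}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completing the proof of Theorems~\ref{th:res} and \ref{th:ev}}
\label{s:proof}

\subsection{Energy inside a large polygon}

Since $|\nabla t|=1$, the integrand of $q$ for the function $\phi_0(t(x))$ is $w(t(x))$, where
\[
w:=(\phi_0')^2+(W-\mu)\phi_0^2=(\phi_0\phi_0')'.
\]
By \eqref{tails},
\begin{equation}\label{wtails}
w(\pm r)=2\xi_\pm^2\,\phi_0(\pm a)^2\,\ee^{-2\xi_\pm(r-a)}\ge0\qquad\text{for }r>a.
\end{equation}
Both $w$ and $\phi_0\phi_0'$ are $\OO(\ee^{-c|t|})$ at infinity. This includes the resonance case, as they vanish on a halfline where $\xi_\pm=0$. Integration by parts thus gives, whatever the value of $L$,
\begin{equation}\label{moment}
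\int_\R w(t)(L-Kt)\,\D t=K\int_\R\phi_0\phi_0'\,\D t=\EE.
\end{equation}

\begin{lemma}\label{l:energy}
The quantity $E(R):=\int_{G_R}w(t(x))\,\D x$ satisfies $\limsup_{R\to\infty}E(R)\le\EE$.
\end{lemma}
\begin{proof}
Put $T:=\sqrt R$ and $B_\pm(r):=Lr\mp\frac12Kr^2-A_\pm(r)$. By Lemma~\ref{l:area}, $B_\pm$ vanishes on $[0,a]$ and is non-negative on $[a,T]$. The part of $G_R$ where $|t|\ge T$ contributes $\OO(R^2\ee^{-cT})=o(1)$ to $E(R)$. The rest contributes
\[
\sum_\pm\int_0^Tw(\pm r)\,\D A_\pm(r)=\int_{-T}^Tw(t)(L-Kt)\,\D t-\sum_\pm\int_a^Tw(\pm r)\,\D B_\pm(r).
\]
The first term on the right tends to $\EE$ by \eqref{moment}, because $L=\OO(T^2)$ and $w$ decays exponentially. In the remaining ones we integrate by parts using \eqref{wtails}:
\[
\int_a^Tw(\pm r)\,\D B_\pm(r)=w(\pm T)B_\pm(T)+2\xi_\pm\int_a^Tw(\pm r)B_\pm(r)\,\D r\ge0.\qedhere
\]
\end{proof}

\subsection{The trial function}

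For large $N$, let $\chi_N(R)$ be equal to $1$ for $R\le N$, to $2-\ln R/\ln N$ for $N\le R\le N^2$, and to $0$ for $R\ge N^2$. The function
\[
\psi_N(x):=\chi_N(\rho(x))\,\phi_0(t(x))
\]
is Lipschitz and compactly supported, and
\begin{align*}
q[\psi_N]=\int_{\R^2}\chi_N(\rho)^2\,w(t)\,\D x&+2\int_{\R^2}(\chi_N\chi_N')(\rho)\,(\phi_0\phi_0')(t)\,\nabla\rho\cdot\nabla t\,\D x\\
&+\int_{\R^2}\chi_N'(\rho)^2\,\phi_0(t)^2\,\D x.
\end{align*}
By Fubini's theorem, the first term equals $\int_N^{N^2}E(R)\,(-\chi_N^2)'(R)\,\D R$, which is an average of $E$ over $[N,N^2]$ with a non-negative weight of total mass one. In the second term the integrand is supported in $\{|x|\ge N\}$; it vanishes in $S_\pm$ by (e1) and is bounded by $C\ee^{-c|x|}$ elsewhere by (e2). Hence this term tends to zero. So does the third one: as $|G_R|=|G_1|R^2$, it is at most
\[
\|\phi_0\|_\infty^2\int_N^{N^2}\frac{2|G_1|R\,\D R}{(R\ln N)^2}=\frac{C}{\ln N}.
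\]
Lemma~\ref{l:energy} and \eqref{cond} now yield
\begin{equation}\label{limsup}
\limsup_{N\to\infty}q[\psi_N]\le\EE\le0.
\end{equation}

\subsection{Deformation inside the strip}

The derivative $\phi_0'$ is not identically zero on $(-a,a)$. Otherwise \eqref{tails} and $\phi_0\in C^1(\R)$ would force $\xi_\pm=0$ and $\phi_0$ to be constant, that is, $\mu=0$ and $W\equiv0$, which both (p3) and (p4) exclude. Take an open interval $J$ on which $\Gamma$ is $C^2$ and $\kappa\ne0$. We can then choose a real $g\in C_0^\infty(J\times(-a,a))$ such that
\[
\iint\kappa(s)\,\phi_0'(t)\,g(s,t)\,\D s\,\D t=-1,
\]
and regard it, through the coordinates of (s3), as an element of $H^1(\R^2)$. For large $N$ we have $\psi_N=\phi_0(t)$ near the support of $g$. Integrating by parts in $t$ and using $\phi_0''=(W-\mu)\phi_0$, we obtain for the bilinear form associated with $q$
\[
q(\psi_N,g)=\iint\big(\phi_0'\,\pd_tg+(W-\mu)\phi_0\,g\big)(1-\kappa t)\,\D s\,\D t=\iint\kappa\,\phi_0'\,g\,\D s\,\D t=-1.
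\]
Together with \eqref{limsup} this gives
\[
\limsup_{N\to\infty}q[\psi_N+\nu g]\le-2\nu+\nu^2q[g],
\]
and the right-hand side is negative for small $\nu>0$. Thus $q$ takes a negative value, and Theorems~\ref{th:res} and~\ref{th:ev} are proved.\qed

\begin{remark}
Symmetry and convexity are not needed because Lemma~\ref{l:area} controls each side of the curve separately. The sign of the total curvature enters only through \eqref{moment}, and so it matters only if $\phi_0$ does not decay. We make no claim about the resonance case with $\EE>0$, which is not covered in \cite{EV24} either.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
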